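# Complete phase separation of a strongly coupled dipolar Fermi gas in a 2D optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermionic polar molecules in a square optical lattice and a resonant AC field interact through a dipolar Ising coupling $J/r^3$. Mean-field theory predicts an antiferromagnet at half filling and superfluids at low filling. We determine the zero-temperature phase diagram rigorously, with the full dipolar tail, when the hopping $t$ is below a small fixed multiple of $J$. At half filling the ground state is a gapped antiferromagnet. At every smaller filling the gas separates into this antiferromagnet and the vacuum. The energy is exactly linear in the filling, and there is no pairing order of any symmetry. These results hold for every on-site interaction $U$ down to within $O(t)$ of $U_c\approx-0.66J$. Below $U_c$ the balanced gas has no Néel order at any hopping. For hard-core molecules, complete separation holds whenever $J>20t$.

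## I. Introduction

Ultracold polar molecules [1] offer spin couplings that do not rely on superexchange and can therefore exceed the hopping energy. Liu and Yin [2] showed that a resonant AC field turns the dipole-dipole interaction into a long-range Ising interaction. Their mean-field phase diagram contains an antiferromagnet at half filling, a phase-separated region, and superfluids of $d$-wave, extended $s$-wave or mixed symmetry. The last two persist in their strong-coupling regime $J>5t$. They set $U=0$ and left finite $U$ open. Related molecular models have been studied by approximate and numerical methods [3,4]. We know of no rigorous result on the phase diagram of the model of Ref. [2].

By analogy with the argument of Emery, Kivelson and Lin for the $t$-$J$ model [5], one expects complete phase separation at large $J/t$. For short-range forces, such statements can be proved by quantum Pirogov-Sinai theory [6]. That theory does not cover a $1/r^3$ tail in two dimensions, where the couplings across an interface of length $\ell$ add up to $J\ell\ln\ell$. The logarithm has physical consequences: when the two phases differ in uniform polarization, it forbids macroscopic phase separation [7,8].

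Other rigorous results do not settle the question either. Lapa and Levin [9] proved gap stability for short-range Ising magnets under weak, suitably symmetric power-law perturbations. Yin and Lucas [10] derived symmetry breaking from a quantum Peierls condition. Mishra and Senthilkumar [11] obtained Néel order in the strongly coupled half-filled Hubbard model. Here the tail is as strong as the coupling that creates the order, and the coexisting phases are not related by a symmetry.

In this work we construct one unitary transformation that removes the quantum fluctuations from both Néel states and leaves the vacuum unchanged. The transformed Hamiltonian is bounded above and below by the classical excitation energy. The strategy of iterating local rotations until the perturbation is relatively bounded comes from Refs. [12–14]. We add two ingredients. Local spin conservation improves the decay of every generated term from $r^{-3}$ to $r^{-4}$, which removes the logarithm. An isoperimetric estimate then lets the iteration close with only this much decay.

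The plan is as follows. Section II defines the model and states the main inequality, and Sec. III proves it. Sections IV and V apply it to the antiferromagnetic and superfluid states. Section VI gives the phase diagram, including its dependence on $U$.

## II. Effective model

Let $\Lambda$ be the $L\times L$ torus, with $L\ge4$ even and graph distance $d$. Write $q_x=n_{x\uparrow}-n_{x\downarrow}=2s^z_x$. Let $N$ be the particle number and $N_d$ the number of doubly occupied sites. The Hamiltonian of Ref. [2] is

$$
H=K+\frac18\sum_{x,y}J_L(x-y)q_xq_y+UN_d,\qquad
K=-t\sum_{\langle xy\rangle,\alpha}(c^\dagger_{x\alpha}c_{y\alpha}+{\rm h.c.}). \tag{1}
$$

Here $t,J>0$, and $J_L$ is the periodic sum of the function equal to $J/|r|^3$ for $r\neq0$ and to zero at $r=0$. Throughout, $c$ and $C$ denote positive constants independent of $L,t,J,U$. For neighboring sites $x,x'$,

$$
|J_L(x-y)-J_L(x'-y)|\le CJ\,[1+d(x,y)]^{-4}. \tag{2}
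$$

The Fourier transform of $J_L$ is $\hat J(k)=J\sum_{r\ne0}e^{ik\cdot r}/|r|^3$. With $Q=(\pi,\pi)$, define

$$
h=-\hat J(Q)\approx2.646J,\qquad u=U+h/4,\qquad g=\min(J,u).
$$

We assume $u>0$ until the end of Sec. VI. In particular, $U=0$ gives $g\approx0.66J$. Since $\sum_xq_x^2=N-2N_d$,

$$
H=K+W-\frac h8N,\qquad W=\frac18\sum_k[\hat J(k)+h]\,|\hat q_k|^2+uN_d, \tag{3}
$$

where $\hat q_k=L^{-1}\sum_xe^{ik\cdot x}q_x$.

Let $\sigma_x=(-1)^xq_x\in\{0,\pm1\}$ be the staggered spin, and let $I$ count the bonds with $\sigma_x\ne\sigma_y$. The classical excitation energy $W$ satisfies

$$
\frac J{20}I+uN_d\le W\le CJI+uN_d. \tag{4}
$$

To prove this, write

$$
\hat J(k)=\frac{2J}{\sqrt\pi}\int_0^\infty\!\sqrt s\,[\theta_s(k_1)\theta_s(k_2)-1]\,ds,\qquad \theta_s(p)=\sum_{m\in\mathbb Z}e^{-sm^2+imp}.
$$

Jacobi's product formula gives $\theta_s(p)\ge\theta_s(\pi)$. Hence $[\theta_s(k_1)-\theta_s(\pi)][\theta_s(k_2)-\theta_s(\pi)]\ge0$, and integration gives

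$$
\hat J(k)+h\ge[\hat J(k_1,\pi)+h]+[\hat J(\pi,k_2)+h].
$$

Each bracket is a one-dimensional sum,

$$
\hat J(\pi+p,\pi)+h=J\sum_{m\ge1}(-1)^{m+1}\gamma_m(2-2\cos mp).
$$

Poisson summation expresses its coefficients through the Bessel function $K_1$:

$$
\gamma_m=\sum_{y\in\mathbb Z}\frac{(-1)^y}{(m^2+y^2)^{3/2}}=\frac{4\pi}m\sum_{j=1,3,\dots}jK_1(\pi jm)>0.
$$

Thus $\gamma_1\approx0.4274$, $\gamma_2\approx0.00620$ and $\gamma_4\approx4\times10^{-6}$, with exponential decay thereafter, so $\gamma_1-\sum_{m\text{ even}}m^2\gamma_m>0.4$. Using $1-\cos mp\le m^2(1-\cos p)$, we find

$$
W-uN_d\ge\frac J{20}\sum_{\langle xy\rangle}(\sigma_x-\sigma_y)^2,
$$

which gives the lower bound.

For $k$ near $Q$, the $k$-derivatives of the integrand decay exponentially as $s\to\infty$. By Poisson summation they decay like $e^{-c/s}$ as $s\to0$. So the bounded function $\hat J$ is smooth near its minimum $Q$, and $\hat J(Q+p)+h\le CJ|p|^2$. This gives the upper bound.

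By Eq. (4), $W$ vanishes on exactly three configurations: the Néel states $|\pm\rangle$ with $\sigma\equiv\pm1$, and the vacuum $|0\rangle$. We call their restrictions to a set $X$ the *reference patterns* on $X$. Our main result says that $W$ also governs the quantum problem.

**Theorem.** *There is a constant $c_0>0$ with the following property. If $t\le c_0g$, then for every $L$ there are a real number $\mu_L$ and a unitary $\mathcal U$ such that, on the whole Fock space,*

$$
(1-\epsilon)W-\rho\ \le\ \mathcal U^\dagger(H-\mu_LN)\,\mathcal U\ \le\ (1+\epsilon)W+\rho, \tag{5}
$$

*where $\epsilon=Ct/g\le\frac12$ and $\rho=Ct\,e^{-L^2/2}$. The unitary commutes with $N_\uparrow$, $N_\downarrow$, translations and the global spin flip $F$. For every local operator $O$ of even fermion parity and every $R\ge1$,*

$$
\|\mathcal U^\dagger O\,\mathcal U-O\|\le C_O\,t/J,\qquad \|\mathcal U^\dagger O\,\mathcal U-O^{(R)}\|\le C_O/R, \tag{6}
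$$

*where $O^{(R)}$ is even and supported within distance $R$ of the support of $O$. The constant $C_O$ depends only on $O$.*

For hard-core molecules, $U=+\infty$, no transformation is needed. The hopping on a bond then has norm $t$ and acts only when exactly one end is occupied. So $\pm K\le tI\le(20t/J)W$, and Eq. (5) holds with

$$
\mathcal U=1,\qquad\mu_L=-h/8,\qquad\epsilon=20t/J,\qquad\rho=0. \tag{7}
$$

The consequences derived below then hold for all $J>20t$, with constants depending on $1-\epsilon$.

At finite $U$ the hopping creates doublon-hole pairs throughout the Néel state. Their energy is proportional to the volume, so it must be accounted for to all orders before it can be compared with an interface energy.

## III. Dressing transformation

This section proves the theorem. We use the standard isoperimetric inequality [15] that a set $S\subset\Lambda$ with $|S|\le L^2/2$ has at least $\sqrt{|S|}$ boundary bonds.

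**Interactions and norms.** An *interaction* is a family $\Phi=(\Phi_X)$ of even operators supported on nonempty sets $X\subset\Lambda$, which need not be connected. We require two properties.

1. $\Phi_X$ annihilates the empty pattern on $X$. It also conserves the number of particles of each spin in every nearest-neighbor connected component of $X$.
2. The family is translation covariant, and each $\Phi_X$ commutes with $F$.

Both properties survive commutators, if $[\Phi_X,A_Y]$ is assigned to $X\cup Y$. Only overlapping sets contribute. We use the same letter for an interaction and for the sum of its terms.

In this section $\|\cdot\|$ is the largest absolute row or column sum in the occupation basis. This norm is submultiplicative, dominates the operator norm, and is insensitive to fermionic reordering signs. For $0\le a\le2$, set

$$
w_a(X)=e^{a|X|}(1+{\rm diam}\,X),
$$
$$
\|\Phi\|_a=\sum_{X\ni0}w_a(X)\|\Phi_X\|=L^{-2}\sum_X|X|\,w_a(X)\|\Phi_X\|.
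$$

For overlapping sets, $w_a(X\cup Y)\le w_a(X)w_a(Y)$. Together with $|X|e^{-\delta|X|}\le1/(e\delta)$, this gives $\|[\Phi,A]\|_{a-\delta}\le4(e\delta)^{-1}\|\Phi\|_a\|A\|_a$. Write ${\rm ad}\,\Phi=[\Phi,A]$. Applying the bound $k$ times with step $\delta/k$ yields

$$
\|{\rm ad}^k\Phi\|_{a-\delta}\le k!\,(4\|A\|_a/\delta)^k\,\|\Phi\|_a. \tag{8}
$$

Call $X$ *small* if $|X|\le L^2/2$. Call a Hermitian interaction $D$ *reduced* if $D_X$ annihilates all three reference patterns for every small $X$.

Let $\chi_X$ project onto the configurations that are not reference patterns on $X$. For every interaction $D$,

$$
\sum_Xe^{a|X|}\|D_X\|\,\chi_X\le\|D\|_a(I+N_d)\le\frac{20}g\|D\|_aW. \tag{9}
$$

Indeed, fix a configuration and a site $x_0\in X$. If $\chi_{X+z}=1$, then either $X+z$ contains a doublon, or $\sigma_{x+z}\ne\sigma_{x_0+z}$ for some $x\in X$. The first case occurs for at most $|X|N_d$ translations $z$. Translating a shortest path from $x_0$ to $x$ shows that the second occurs for at most $|X|({\rm diam}\,X)I$ translations. Averaging over $z$ proves Eq. (9).

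We also need a relabeling, which we call *padding*. It divides a term with label $X\neq\Lambda$ equally among the labels $X\cup\{y\}$, where $y\notin X$ is adjacent to $X$. The padded interaction $\Phi^\sharp$ has the same sum as $\Phi$, and $\|\Phi^\sharp\|_a\le2e^2\|\Phi\|_a$.

**Lemma.** *There is $c_1>0$ such that the following holds for $1\le a\le2$ and $0<\delta\le1/6$. Let $D$ be reduced with $\|D\|_a\le c_1g$, and let $\Phi$ be Hermitian with $\lambda=\|\Phi\|_a\le c_1J\delta^2$. Then there is an anti-Hermitian interaction $A$ such that*

$$
e^{-A}(W+D+\Phi)e^A=\nu N+W+D'+\Phi',
$$

*where $\nu$ is real, $D'$ is reduced, $\Phi'$ is Hermitian, and*

$$
\|A\|_{a-\delta}\le\frac{C\lambda}{J\delta},\qquad
|\nu|+\|D'-D\|_{a-3\delta}\le\frac{C\lambda}{\delta^3},\qquad
\|\Phi'\|_{a-3\delta}\le\frac{C\lambda^2}{J\delta^5}. \tag{10}
$$

*Step 1: the correction to the Néel state.* Consider families of vectors $v=(v_X)$ indexed by small sets. Each $v_X$ is a combination of configurations $\eta\ne+$ that agree with $+$ outside $X$ and have the same spin populations as $+$ in each component of $X$. Define

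$$
|v|_a=L^{-2}\sum_Xw_a(X)\|v_X\|_{\ell^1},\qquad (Dv)_Z=\sum_{X\cup Y=Z,\ X\cap Y\ne\emptyset}D_Yv_X.
$$

Let $\Pi$ pad the labels, delete the components along $|+\rangle$, and discard the labels that are not small. With $f_X=\Phi_X|+\rangle$, we solve

$$
Wv+\Pi(Dv+f)=0. \tag{11}
$$

Every configuration involved has $I\ge1$, so $W\ge J/20$ on this space.

To bound $\Pi D$, take a configuration $\eta$ in $v_X$, and let $S\subset X$ be the set where it differs from $+$. Every boundary bond of $S$ is counted by $I(\eta)$, so $\sqrt{|S|}\le I(\eta)$. Also $\sqrt{|S|}\le1+2\,{\rm diam}\,X$. Therefore

$$
|S|\le2(1+{\rm diam}\,X)\,I(\eta). \tag{12}
$$

For small $Y$, the vector $D_Y|\eta\rangle$ vanishes unless $\chi_Y(\eta)=1$, in which case $Y$ meets $S$. We split the weight additively,

$$
w_a(X\cup Y)\le w_a(X)e^{a|Y|}+e^{a|X|}w_a(Y).
$$

Apply Eq. (9) to the first part and Eq. (12) to the second. This gives

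$$
\sum_{Y\text{ small}}w_a(X\cup Y)\,\|D_Y\eta\|_{\ell^1}
\le\|D\|_a\Big[w_a(X)(I+N_d)+e^{a|X|}|S|\Big]
\le\frac Cg\|D\|_a\,w_a(X)W(\eta).
$$

Hence $|\Pi Dv|_a\le Cc_1|Wv|_a$. For small $c_1$, a Neumann series gives a unique solution of Eq. (11), with

$$
|Wv|_a\le C\lambda,\qquad|v|_a\le C\lambda/J. \tag{13}
$$

Because of the padding, every configuration in $v_X$ has $\sigma=1$ at some site of $X$. It also differs from $+$, so it is not a reference pattern on $X$.

*Step 2: the generator.* Let $T_X$ be the even operator supported on $X$ that satisfies $T_X|+\rangle=v_X$ and annihilates every pattern on $X$ other than $+$. Then $\|T_X\|=\|v_X\|_{\ell^1}$, and $T_X^\dagger$ annihilates all three reference patterns. Set

$$
A_X^+=T_X-T_X^\dagger,\qquad A_X=A_X^++FA_X^+F^{-1}.
$$

Since $A_X^+$ annihilates the pattern $-$, we have $A_X|+\rangle=v_X$.

The solution of Eq. (11) is unique, so $T$ is covariant under the symmetries that preserve the pattern $+$. These include the even translations and the odd translations combined with $F$. Thus $A$ is an interaction, and Eq. (13) gives the first bound in Eq. (10).

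*Step 3: the dipolar tail.* Let $W_X^+$ be $W$ with all sites outside $X$ frozen in the pattern $+$. For $y\notin X$, put $\phi_y=\sum_{x\in X}J_L(x-y)q_x$. Then

$$
[W,A_X^+]=(W_X^+T_X+{\rm h.c.})+\sum_{y\notin X}G_{X,y},\qquad
G_{X,y}=\tfrac14[\phi_y,A_X^+]\,\big(q_y-(-1)^y\big).
$$

Assign the first term to $X$. It has norm at most $2\|Wv_X\|_{\ell^1}$, maps $|+\rangle$ to $Wv_X$, and annihilates $|-\rangle$. Assign $G_{X,y}$ to $X\cup\{y\}$, where it annihilates all three reference patterns. Adding the spin-flipped terms defines a Hermitian interaction $[W,A]$ with $[W,A]_X|+\rangle=Wv_X$.

The commutator $[\phi_y,T_X]$ multiplies each configuration $\eta$ in $v_X$ by

$$
\sum_{x\in X}J_L(x-y)\,[q_x(\eta)-(-1)^x].
$$

The brackets sum to zero on each component of $X$. On each component we may therefore subtract from $J_L(x-y)$ its value at one fixed site of that component. Summing Eq. (2) along paths inside the component bounds the displayed factor by

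$$
CJ|X|\sum_{x\in X}[1+d(x,y)]^{-4}.
$$

Now $w_a(X\cup\{y\})\le e^aw_a(X)[1+d(x,y)]$ for every $x\in X$, and $\sum_y[1+d(x,y)]^{-3}\le C$. It follows that

$$
\sum_yw_a(X\cup\{y\})\|G_{X,y}\|\le CJ|X|^2w_a(X)\|v_X\|_{\ell^1}.
$$

Without spin conservation, this estimate would contain a factor $\ln L$. With Eq. (13), we obtain $\|[W,A]\|_{a-\delta}\le C\lambda\delta^{-3}$.

*Step 4: the new Hamiltonian.* Put $B=[W,A]+[D,A]^\sharp$ and $\Psi=\Phi^\sharp+B$. By Step 3, Eq. (8) and $\|D\|_a\le J$, both have norm at most $C\lambda\delta^{-3}$ at exponent $a-2\delta$.

For small $X$, Eq. (11) says precisely that $\Psi_X|+\rangle=e_X|+\rangle$, where $e_X=\langle+|\Phi_X^\sharp|+\rangle$. By spin-flip symmetry the pattern $-$ has the same eigenvalue, so $e_X$ is translation invariant. Set $e_X=0$ for the remaining sets, and define

$$
D'_X=D_X+\Psi_X-\frac{e_X}{|X|}\sum_{x\in X}n_x,\qquad\nu=\sum_{X\ni0}\frac{e_X}{|X|}.
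$$

The subtracted operator equals $e_X$ on both Néel patterns and vanishes on the empty pattern. Hence $D'$ is reduced. The subtracted terms sum to $\nu N$, and the second bound in Eq. (10) follows. What remains is

$$
\Phi'=\sum_{k\ge1}\left[\frac{{\rm ad}^k\Phi}{k!}+\frac{{\rm ad}^kB}{(k+1)!}\right].
$$

Since $4\|A\|_{a-\delta}/\delta\le C\lambda/(J\delta^2)\le\frac12$ for small $c_1$, Eq. (8) gives the last bound. This proves the lemma. ∎

**Iteration.** Start from Eq. (3) with $D_0=0$, $\Phi_0=K$ and $a_0=2$, so that $\lambda_0\le Ct$. Apply the lemma repeatedly with $\delta_j=2^{-j}/6$ and $a_{j+1}=a_j-3\delta_j$, which decreases to $1$. Then

$$
\lambda_{j+1}\le C\,32^j\lambda_j^2/J.
$$

For small $c_0$, induction gives $\lambda_{j+1}\le\lambda_j/64$ and $\|D_j\|_{a_j}\le C\sum_i\lambda_i\delta_i^{-3}\le Ct\le c_1g$. The hypotheses of the lemma therefore hold at every step. The product $\mathcal U=e^{A_0}e^{A_1}\cdots$ converges, has the stated symmetries, and satisfies

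$$
\mathcal U^\dagger H\,\mathcal U=\mu_LN+W+D,\qquad\mu_L=-\frac h8+\sum_j\nu_j, \tag{14}
$$

with $D$ reduced and $\|D\|_1\le Ct$.

For small $X$ we have $D_X=\chi_XD_X\chi_X$, and hence $\pm D_X\le\|D_X\|\chi_X$. By Eq. (9), the sum of these terms lies between $\pm(Ct/g)W$. The other terms have total norm at most $2e^{-L^2/2}\|D\|_1$. This proves Eq. (5).

For Eq. (6), note that $\sum_j\|A_j\|_{a_j-\delta_j}/\delta_j\le Ct/J$. Telescoping bounds the operator norm of $\mathcal U^\dagger O\mathcal U-O$ by $\sum_j\|[O,A_j]\|\le C_Ot/J$.

The proof of Eq. (8) also applies to a sum $\sum_XO_X$ over sets containing the support of $O$, with the norm $\sum_Xw_a(X)\|O_X\|$. Using it at each step gives $\mathcal U^\dagger O\mathcal U=\sum_XO_X$ with $\sum_Xw_1(X)\|O_X\|\le C_O$. Dropping the terms with ${\rm diam}\,X>R$ costs at most $C_O/R$. The theorem is proved. ∎

## IV. Antiferromagnetic state

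Take $N=L^2$ and $L^2\ge J/u$. In this sector $W$ vanishes only on $|\pm\rangle$. Any other configuration has either $I\ge4$ or $N_d=L^2/2$, so $W\ge J/5$.

Apply the min-max principle to Eq. (5). The two lowest energies lie within $\rho$ of $\mu_LL^2$, and every other level lies at or above $\mu_LL^2+J/10-\rho$. The ground state is thus twofold degenerate up to a splitting $O(te^{-L^2/2})$, with a gap that stays open as $L\to\infty$.

If $\psi$ is a ground state, Eq. (5) gives $\langle W\rangle\le4\rho$ in the state $\mathcal U^\dagger\psi$. Its weight outside the span of $|\pm\rangle$ is therefore at most $20\rho/J$. Applying Eq. (6) to $\sigma_x$ and $\sigma_y$ separately, we obtain Néel long-range order:

$$
(-1)^{x-y}\langle\psi|s_x^zs_y^z|\psi\rangle\ge\frac14-C\frac tJ\qquad\text{for all }x,y. \tag{15}
$$

Up to an exponentially small error, $\mu_L$ is the ground-state energy per site at half filling. Since the interaction is summable, it has a thermodynamic limit $\mu_*$. The trial state $|+\rangle$ shows that $\mu_*\le-h/8$.

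The iteration also gives the leading correction. By Step 4, $\nu_j=L^{-2}\langle+|\Phi_j|+\rangle$ up to exponentially small terms. Thus $\nu_0=0$. Since $A_0|+\rangle=-W^{-1}K|+\rangle$, the next term is

$$
\nu_1=-L^{-2}\langle+|KW^{-1}K|+\rangle+O(t^3/J^2).
$$

The later terms total $O(t^4/J^3)$. There are four possible hops per site, and each costs $U+h/2-J/4$ as $L\to\infty$. Hence

$$
\mu_*=-\frac h8-\frac{4t^2}{U+h/2-J/4}+O(t^3/J^2). \tag{16}
$$

At $U=0$ the second term is $-3.73\,t^2/J$. The mean-field energy of Ref. [2] gives $-8t^2/h=-3.02\,t^2/J$ instead, because it omits the attraction $J/4$ between the doublon and the hole.

## V. Superfluid states

Let $0\le N\le L^2$ and $M=\min(N,L^2-N)$. Let $E(N)$ be the lowest energy with $N$ particles and $|N_\uparrow-N_\downarrow|\le1$.

Form a nearly square set of $M$ sites by filling rows of even length one after another. Place the pattern $+$ on this set or on its complement, whichever has $N$ sites, and leave the rest empty. This configuration has $|N_\uparrow-N_\downarrow|\le1$ and $I\le C\sqrt M$. Equations (4) and (5) give

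$$
E(N)\le\mu_LN+CJ\sqrt M+\rho. \tag{17}
$$

Now let $L\to\infty$ with $N/L^2\to n\in[0,1]$. Let $\psi$ be any sequence of $N$-particle states with energy $\mu_LN+o(L^2)$. By Eq. (17), this includes all ground states. For $p\in\{+,-,0\}$, define $\omega_p(O)=\langle p|\mathcal U^\dagger O\mathcal U|p\rangle$. The state $\omega_0$ is the bare vacuum. We claim that every even local operator $O$, with translates $O_z$, satisfies

$$
\frac1{L^2}\sum_z\langle\psi|O_z|\psi\rangle=\frac n2\,\omega_+(O)+\frac n2\,\omega_-(O)+(1-n)\,\omega_0(O)+o(1). \tag{18}
$$

To prove this, let $\bar\omega$ be the translation average of the state $\mathcal U^\dagger\psi$. The left side is $\bar\omega(O^{(R)})$ up to an error $C_O/R$. Choose a fixed box $X$ that strictly contains the support of $O^{(R)}$. Equations (4) and (5) give $\bar\omega(I+N_d)=o(L^2)$, so the counting argument after Eq. (9) gives $\bar\omega(\chi_X)\to0$.

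Only the three reference patterns on $X$ therefore survive. The operator $O^{(R)}$ has no matrix elements between them, because they differ at a site outside its support. The two Néel patterns have equal limiting weights, since a unit translation exchanges them. These weights sum to $n$, since $\mathcal U$ conserves $N$. Letting $L\to\infty$ and then $R\to\infty$ proves Eq. (18).

Equation (18) expresses complete phase separation. A randomly placed window of any fixed size sees the half-filled antiferromagnet with probability $n$ and the vacuum with probability $1-n$.

It also excludes pair condensation. Let $b$ be any local operator that lowers $N$ by two. This covers $s$-wave, extended $s$-wave, $d$-wave and triplet pairs of any fixed range, and their complex combinations.

Number conservation gives $\omega_p(b)=0$. Expectations in $|p\rangle$ factorize for even operators with disjoint supports. Equation (6) with $R=d(x,y)/3$ therefore gives

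$$
|\omega_p(b_x^\dagger b_y)|\le C_b/[1+d(x,y)].
$$

Write $\sum_xe^{ik\cdot x}b_x$ as an average over translates of an $\ell\times\ell$ box. The Cauchy-Schwarz inequality yields

$$
\frac1{L^4}\Big\|\sum_xe^{ik\cdot x}b_x\psi\Big\|^2\le\frac1{\ell^4}\sum_{x,y\in\text{box}}\Big|\frac1{L^2}\sum_z\langle\psi|b^\dagger_{x+z}b_{y+z}|\psi\rangle\Big|.
$$

By Eq. (18), the upper limit of the right side is at most $C_b/\ell$. Since $\ell$ is arbitrary,

$$
\lim_{L\to\infty}\ \sup_k\ \frac1{L^4}\Big\|\sum_xe^{ik\cdot x}b_x\psi\Big\|^2=0. \tag{19}
$$

There is no off-diagonal long-range order at any filling, for any pair symmetry or pair momentum. In particular, the extended $s$-wave and mixed-symmetry superfluids of Ref. [2] do not survive to large $J/t$.

## VI. Zero-temperature phase diagram

Equation (17) has a matching lower bound. A configuration with $N_d\ge N/4$ has $W\ge uN/4\ge g\sqrt M/4$. Otherwise, the set of singly occupied sites and its complement each contain at least $M/2$ sites, so $I\ge\sqrt{M/2}$. Hence

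$$
cg\sqrt M-\rho\le E(N)-\mu_LN\le CJ\sqrt M+\rho. \tag{20}
$$

The energy is a bulk term plus a positive term of the order of a perimeter, as for a self-bound droplet. In the thermodynamic limit, the energy per site is exactly

$$
e(n)=\mu_*n,\qquad0\le n\le1. \tag{21}
$$

The map $c_{x\alpha}\to(-1)^xc_{x\alpha}^\dagger$ sends $H$ to $H+U(L^2-N)$ and gives the results for $1\le n\le2$. For $t\le c_0g$, the complete phase diagram in terms of the chemical potential $\mu$ is as follows.

| Chemical potential | Filling | Ground state |
|---|---|---|
| $\mu<\mu_*$ | $0$ | vacuum |
| $\mu_*<\mu<U-\mu_*$ | $1$ | gapped antiferromagnet |
| $\mu>U-\mu_*$ | $2$ | filled band |

The plateau has width $U-2\mu_*\ge u$, and both transitions are first order.

The condition $u>0$ cannot be relaxed. Suppose that $u<0$, with $t$ arbitrary and $N_\uparrow=N_\downarrow$. We apply spin-space reflection positivity [16], in the manner of Kubo and Kishi [17]. Equation (1) can be written as

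$$
H=K+UN/2+(q,\mathcal Gq),
$$

where the real symmetric matrix $\mathcal G$ has eigenvalues $[\hat J(k)-4U]/8\ge|u|/2$.

Represent a state by a matrix $\psi$, with rows indexed by up-spin configurations and columns by down-spin configurations. Then $K$ acts as $K_0\psi+\psi K_0$ with $K_0$ real symmetric. The operator $(\mathcal G^{1/2}q)_x$ acts as $[M_x,\psi]$ with $M_x$ real diagonal.

Put $\psi_1=(\psi\psi^\dagger)^{1/2}$ and $\psi_2=(\psi^\dagger\psi)^{1/2}$. For Hermitian matrices $A,B$, the singular value decomposition gives the Hilbert-Schmidt inequality [18]

$$
\|A\psi-\psi B\|_{\rm HS}^2\ge\tfrac12\|[A,\psi_1]\|_{\rm HS}^2+\tfrac12\|[B,\psi_2]\|_{\rm HS}^2.
$$

Take $A=M_x-\beta_x$ and $B=M_x$, with $\beta_x$ real. The shift $\beta_x$ drops out on the right. The kinetic energy of $\psi$ is the average of those of $\psi_1$ and $\psi_2$. So shifting $q$ by any real vector in $(q,\mathcal Gq)$ cannot lower the ground-state energy $E$.

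For a real vector $\xi$ and $O=\sum_x\xi_xq_x$, the shift $s\mathcal G^{-1}\xi$ gives

$$
H-E\ge2sO-2s^2|\xi|^2/|u|\qquad\text{for all real }s.
$$

Evaluate this on $\psi+s\beta O\psi$, where $\psi$ is a ground state and $\beta$ is real. First order in $s$ gives $\langle O\rangle=0$. Second order, optimized over $\beta$, gives

$$
\langle O^2\rangle^2\le\langle O(H-E)O\rangle\,|\xi|^2/(2|u|).
$$

Moreover,

$$
\langle O(H-E)O\rangle=\tfrac12\langle[O,[K,O]]\rangle\le t\sum_{\langle xy\rangle}(\xi_x-\xi_y)^2\le8t|\xi|^2.
$$

Therefore

$$
\Big\langle\Big(\sum_x\xi_xq_x\Big)^2\Big\rangle\le2\sqrt{t/|u|}\ \sum_x\xi_x^2. \tag{22}
$$

The Ising structure factor is bounded uniformly in $L$ at every wave vector, which excludes Néel order.

For $t\le c_0J$, the half-filled balanced gas is thus ordered when $U\ge-h/4+t/c_0$ and has no Néel order when $U<-h/4$. The boundary of the antiferromagnet lies within $O(t)$ of $U_c=-h/4\approx-0.66J$.

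## VII. Discussion and conclusion

At finite $U$ we have not computed $c_0$, and our estimates would give a very small value. Some restriction to strong coupling is necessary. A dilute Fermi sea has energy close to $-4t$ per particle, while at $U=0$ Eqs. (3) and (4) give $e(1)\ge-16t/\pi^2-h/8$. So Eq. (21) is false for $J<7.1t$. Our results do not decide whether the superfluids predicted in Ref. [2] at $J=3t$ exist, and they concern zero temperature only.

For hard-core molecules the threshold is located within a factor of two. Complete separation holds for $J>20t$ by Eq. (7). It fails for $J<12t$, where $-h/8>-4t$. With the estimate $J=300\hbar\,$Hz of Ref. [2], the sufficient condition is $t<15\hbar\,$Hz. Deepening the lattice to increase $J/t$ therefore eventually removes the paired fluid altogether, and a search for these superfluids should be made at moderate coupling.

In conclusion, at strong coupling the dipolar Ising Fermi gas is unitarily equivalent to a Hamiltonian that agrees with the classical excitation energy to relative accuracy $O(t/g)$, up to an exponentially small error. This yields a gapped antiferromagnet at half filling, its exact coexistence with the vacuum at every lower filling, and the absence of pairing order. Macroscopic phase separation survives the $1/r^3$ tail because neither phase is polarized and the virtual fluctuations carry no net spin.
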